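\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathfrak{s}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand*{\thetheorem}{\Roman{theorem}}
\newtheorem*{main}{Main Results}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\begin{document}

\title{Non-integrability of the vortex pair on triaxial ellipsoids}
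\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two nearby point vortices of opposite strength on a surface travel approximately along a geodesic. On a triaxial ellipsoid, whose geodesic flow is integrable, their motion has been conjectured to be a non-integrable perturbation of KAM type. We prove this for every triaxial ellipsoid. Each sufficiently low energy level contains a horseshoe and admits no non-constant analytic first integral, while most of it is filled by invariant tori. In particular, the vortex pair on an ellipsoid is analytically integrable if and only if two of the axes are equal.
\\[2mm]
\textbf{AMS Classes (2020):} 37J30, 76B47, 37C29, 37J40, 53D25.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S\subset\R^3$ be the ellipsoid
\begin{equation}\label{eq:ell}
\frac{\xi_1^2}{a}+\frac{\xi_2^2}{b}+\frac{\xi_3^2}{c}=1\,,\qquad 0<a\le b\le c\,,
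\end{equation}
with induced metric $g$ and area form $\mu$. It is called \emph{triaxial} if $a<b<c$. Choose a conformal diffeomorphism $z:S\to\C\cup\{\infty\}$ and write $g=\lambda|\D z|^2$. The motion of a \emph{vortex pair}, that is, of two point vortices of strengths $1$ and $-1$ at $p_1,p_2\in S$, is the Hamiltonian system
\begin{equation}\label{eq:pair}
\omega=\mu(p_1)-\mu(p_2)\,,\qquad H=\frac{1}{2\pi}\log E\,,\qquad E=|z(p_1)-z(p_2)|\,\big(\lambda(p_1)\lambda(p_2)\big)^{1/4}
\end{equation}
on the complement of the diagonal $\Delta$ in $S\times S$ (see Section~\ref{subsec:vortices}). Near $\Delta$, the conserved quantity $E$ is approximately the distance between the vortices.

As $E\to0$, the pair follows a geodesic \cite{Kimura,BK}, and the geodesic flow of $S$ was integrated by Jacobi. If two axes of $S$ coincide, the rotational symmetry makes \eqref{eq:pair} integrable as well. In 2009, Koiller and Boatto \cite{KB} asked for the surfaces on which the vortex pair is integrable, and conjectured that on a triaxial ellipsoid it is a KAM perturbation of Jacobi's problem. The Poincar\'e sections computed by Rodrigues, Castilho and Koiller \cite{RCK} support the expectation that \emph{this perturbation is not integrable}. As far as we know, this had not been proved for any triaxial ellipsoid.

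Here we prove it for all of them. The following summary is made precise in Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3}.

\begin{main}
Let $S$ be a triaxial ellipsoid.
\begin{itemize}
\item[(i)] The vortex pair has a horseshoe on every level $\{E=\eps\}$ with small $\eps>0$, and it has no real-analytic first integral independent of $H$.
\item[(ii)] Non-integrability persists if the two strengths are only nearly opposite.
\item[(iii)] The proportion of $\{E=\eps\}$ occupied by invariant tori tends to one as $\eps\to0$.
\end{itemize}
\end{main}

The work lies in (i). Item (ii) follows from it by stability, and (iii) is an application of the KAM theorem.

Our proof uses the Poincar\'e--Melnikov method along the geodesics through the umbilics. The difficulty is that the leading correction to the geodesic flow is not a local expression in the metric. It is the Schwarzian of $g$ relative to the uniformizing coordinate $z$, and on the ellipsoid it contains an elliptic function evaluated at elliptic integrals belonging to a different curve. We do not evaluate the resulting Melnikov potential. We continue it analytically, using two Schwarz--Christoffel maps, until the contour of integration is pinched between a branch point of the complexified geodesic and a pole of this elliptic function. There the potential is unbounded, so it is not constant. The idea of detecting a splitting through a complex singularity of the Melnikov potential is not new; it was used for elliptic billiards by Delshams and Ram\'irez-Ros \cite{DR}.

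The next two subsections fix the model and recall the facts from dynamics that we need. Section~\ref{sec:main} states the results, Section~\ref{sec:known} relates them to the literature, and Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:outlook} lists what remains open. The Schwarz--Christoffel maps and the splitting formula are treated in two appendices.

\subsection{Point vortices on a closed surface}\label{subsec:vortices}
Let $G$ be the Green function of $S$, with singularity $-\frac1{2\pi}\log\operatorname{dist}$, and let
\[
\mathcal R(p)=\lim_{p'\to p}\Big(G(p,p')+\frac1{2\pi}\log\operatorname{dist}(p,p')\Big)
\]
be the Robin function. Two vortices of non-zero strengths $\Gamma_1,\Gamma_2$ form the Hamiltonian system \cite{BK}
\begin{equation}\label{eq:general}
\omega_\Gamma=\Gamma_1\mu(p_1)+\Gamma_2\mu(p_2)\,,\qquad
H_\Gamma=\Gamma_1\Gamma_2G(p_1,p_2)+\tfrac12\Gamma_1^2\mathcal R(p_1)+\tfrac12\Gamma_2^2\mathcal R(p_2)\,.
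\end{equation}
Since $S$ has genus zero, $G=-\frac1{2\pi}\log|z(p_1)-z(p_2)|+f(p_1)+f(p_2)$ for some function $f$, and then $\mathcal R=\frac1{4\pi}\log\lambda+2f$. For $\Gamma=(1,-1)$ the function $f$ cancels, which gives \eqref{eq:pair}. In particular, $E$ does not depend on the choice of $z$ and is invariant under isometries.

\subsection{Integrability and homoclinic orbits}
\begin{defi}
The system \eqref{eq:general} is \emph{analytically integrable} if it has a real-analytic first integral $F$ on $(S\times S)\setminus\Delta$ with $\D F\wedge\D H_\Gamma\not\equiv0$.
\end{defi}

No condition is imposed on $F$ at collisions, and $F$ need not extend to any prescribed complex domain.

We say that two invariant surfaces of a three-dimensional flow \emph{cross topologically} if, in some local transversal section, they contain the graphs of two functions whose difference changes sign at an isolated zero.

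\begin{thm}[Burns--Weiss, Katok]\label{thm:BWK}
Consider a smooth flow without fixed points on a closed three-manifold.
\begin{itemize}
\item[(a)] If the stable and unstable manifolds of a hyperbolic periodic orbit cross topologically, then the topological entropy is positive.
\item[(b)] If the topological entropy is positive, then some hyperbolic periodic orbit has a transverse homoclinic orbit.
\end{itemize}
\end{thm}

Part (a) is the criterion of \cite{BW}, applied to a return map. For (b), see \cite{Katok} and, for flows, \cite{LS}. We also use the following classical observation (cf.~\cite{Moser}).

\begin{lem}\label{lem:moser}
If an analytic flow on a connected three-manifold has a hyperbolic periodic orbit with a transverse homoclinic orbit, then its analytic first integrals are constant.
\end{lem}
\begin{proof}
A first integral $F$ has a constant value $F_0$ on the unstable manifold $W^u$. By the inclination lemma, every short analytic arc transverse to the local unstable manifold meets $W^u$ in a sequence of distinct points converging to a point of the arc. So $F=F_0$ on all these arcs, and they cover an open set.
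\end{proof}

\section{Main results}\label{sec:main}

\subsection{Definitions and normal form}
Write $N_\eps=\{E=\eps\}$ for the energy levels of \eqref{eq:pair}. Let $T^1S$ be the unit tangent bundle and $\alpha$ its canonical contact form, whose Reeb flow is the geodesic flow.

The \emph{Schwarzian of the metric} (cf.~\cite{OS}) is the quadratic differential
\begin{equation}\label{eq:Q}
Q=\big(\psi_{zz}-\tfrac12\psi_z^2\big)\,\D z^2\,,\qquad\psi=\log\lambda\,.
\end{equation}
If the same expression is formed in another local holomorphic coordinate $w$, the result is $Q+\{z,w\}\,\D w^2$, where $\{z,w\}=(z''/z')'-\frac12(z''/z')^2$. Hence $Q$ is unchanged by M\"obius transformations of $z$ and is real-analytic on all of $S$. The function
\[
k:T^1S\to\R\,,\qquad k(e)=\Re Q(e,e)\,,
\]
is even in $e$ and invariant under all isometries of $S$.

\begin{prop}\label{prop:normal}
Let $S$ be any real-analytic Riemannian two-sphere. There is an analytic family of contact forms
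\begin{equation}\label{eq:normal}
\alpha_\delta=(1+\delta k)\,\alpha+\mathcal O(\delta^2)
\end{equation}
on $T^1S$, invariant under orientation-preserving isometries, with the following property. For small $\eps>0$, the level $N_\eps$ is regular, and an analytic diffeomorphism $T^1S\to N_\eps$ takes the Reeb orbits of $\alpha_\delta$, $\delta=\eps^2/12$, to the orbits of the vortex pair, up to parametrization.
\end{prop}

\subsection{Results}

\begin{theorem}\label{thm:1}
Let $S$ be a triaxial ellipsoid. There is $\eps_0>0$ such that for every $0<\eps<\eps_0$:
\begin{itemize}
\item[(a)] The flow of \eqref{eq:pair} on $N_\eps$ has a hyperbolic periodic orbit with a transverse homoclinic orbit, and hence positive topological entropy.
\item[(b)] Every real-analytic first integral of the flow on $N_\eps$ is constant.
\end{itemize}
Consequently, the vortex pair on the ellipsoid \eqref{eq:ell} is analytically integrable if and only if $a=b$ or $b=c$.
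\end{theorem}

The strengths do not have to cancel exactly.

\begin{theorem}\label{thm:2}
For every triaxial ellipsoid there is $\eta_0>0$ such that the system \eqref{eq:general} is not analytically integrable whenever $|1+\Gamma_2/\Gamma_1|<\eta_0$.
\end{theorem}

The last result describes the regular part of the motion.

\begin{theorem}\label{thm:3}
Let $S$ be a triaxial ellipsoid. The normalized Liouville measure of the union of the invariant two-tori of \eqref{eq:pair} in $N_\eps$ tends to $1$ as $\eps\to0$.
\end{theorem}

\section{Vortex pairs and geodesic flows}\label{sec:known}

\subsection{Integrable and non-integrable vortex systems}
The classical integrable vortex systems owe their first integrals to continuous symmetries of the surface; see the survey \cite{MV}. In the plane, three vortices are integrable, and non-integrability results for four vortices go back to Ziglin \cite{Ziglin} and Koiller--Carvalho \cite{KC}. On a sphere with an arbitrary metric, a single vortex has one degree of freedom. Two vortices are therefore the first case in which the shape of the surface can destroy integrability.

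\subsection{The dipole limit}
Kimura \cite{Kimura} studied vortex pairs in constant curvature and conjectured that a tight pair follows a geodesic on any surface. Proofs were given by Boatto and Koiller \cite{KB,BK} and by Gustafsson \cite{Gustafsson}, who works with affine and projective connections. Drivas, Glukhovskiy and Khesin \cite{DGK} obtained magnetic geodesics as limits of pairs whose strengths do not cancel. Proposition~\ref{prop:normal} gives the first correction to Kimura's limit in a form suited to our purpose. Its proof uses the midpoint coordinates of \cite{KB,BK}.

For triaxial ellipsoids, the equations of motion were studied numerically in \cite{RCK}, and the stability of the equilibria on the axes was analyzed in \cite{KCR}.

\subsection{Perturbations of Jacobi's problem}
The principal ellipse through the four umbilics is a hyperbolic closed geodesic, and the geodesics through the umbilics form its separatrices \cite[Section~3.5]{Klingenberg}. Knieper and Weiss \cite{KW} split these separatrices by a suitably chosen perturbation of the metric, and so obtained convex surfaces with positive topological entropy. In our problem the perturbation is dictated by the vortex equations and cannot be chosen. The non-vanishing of its Melnikov function has to be proved for each value of $(a,b,c)$.

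\section{Proofs}\label{sec:proofs}
The proof of Theorem~\ref{thm:1} has three steps.
\begin{itemize}
\item[\bf(i)] Derive the normal form of Proposition~\ref{prop:normal}.
\item[\bf(ii)] Parametrize a separatrix and reduce the theorem to the non-constancy of a periodic function $M$.
\item[\bf(iii)] Show that the analytic continuation of $M$ is unbounded.
\end{itemize}
Theorems~\ref{thm:2} and~\ref{thm:3} are proved afterwards.

\subsection{Proof of Theorem \ref{thm:1}}
\textbf{\underline{Step (i).}} Let $J$ be the rotation by $\pi/2$ and $\kappa$ the Gauss curvature. For $e\in T^1S$ put $\gamma^\perp(t)=\exp(tJe)$. For small $r_0$, the map
\[
\Psi(e,r)=\big(\gamma^\perp(r/2),\gamma^\perp(-r/2)\big)
\]
is an analytic diffeomorphism from $T^1S\times(0,r_0)$ onto a punctured neighborhood of $\Delta$. This neighborhood contains $N_\eps$ for small $\eps$, because $E$ is continuous on $S\times S$ and vanishes only on $\Delta$.

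We first compute the symplectic form. A vector $V\in T_e(T^1S)$ induces a Jacobi field $\mathcal J$ along $\gamma^\perp$. Its normal component $j_t(V)=\mu(\mathcal J(t),\dot\gamma^\perp(t))$ defines one-forms $j_t$ on $T^1S$ with
\[
j_0=\alpha\,,\qquad \partial_t^2j_t=-\kappa(\gamma^\perp(t))\,j_t\,.
\]
The pull-back of $\mu$ by $(e,t)\mapsto\gamma^\perp(t)$ has the form $\mu_t-\D t\wedge j_t$. It is closed, so $\partial_t\mu_t=-\D j_t$. It follows that $\Psi^*\omega=-\D\vartheta$, where
\begin{equation}\label{eq:theta}
\vartheta=\int_{-r/2}^{r/2}j_t\,\D t=r\Big(1-\frac{\kappa r^2}{24}\Big)\alpha+\mathcal O(r^5)\,.
\end{equation}

Next we expand $E$. Write $z(t)=z(\gamma^\perp(t))$, with $z$ chosen finite near the base point of $e$. Since $\lambda|\dot z|^2=1$, Taylor's formula gives
\[
E\circ\Psi=\frac{|z(r/2)-z(-r/2)|}{|\dot z(r/2)\,\dot z(-r/2)|^{1/2}}
=r\Big(1-\frac{r^2}{12}\Re\{z,t\}\big|_{t=0}+\mathcal O(r^4)\Big)\,.
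\]
The geodesic equation is $\ddot z=-\psi_z\dot z^2$, and $\kappa=-2\psi_{z\bar z}/\lambda$. Therefore
\[
\{z,t\}=-\big(\psi_{zz}-\tfrac12\psi_z^2\big)\dot z^2-\psi_{z\bar z}|\dot z|^2=-Q(\dot\gamma^\perp,\dot\gamma^\perp)+\frac\kappa2\,.
\]
As $Q(Je,Je)=-Q(e,e)$, the level $N_\eps$ is the graph
\[
r=\eps\Big(1+\frac{\eps^2}{12}\Big(k+\frac\kappa2\Big)+\mathcal O(\eps^4)\Big)
\]
over $T^1S$. When this is inserted into \eqref{eq:theta}, the curvature terms cancel:
\[
\eps^{-1}\vartheta|_{N_\eps}=\Big(1+\frac{\eps^2}{12}k\Big)\alpha+\mathcal O(\eps^4)\,.
\]
Both $\vartheta$ and $E\circ\Psi$ extend to odd analytic functions of $r$. So the left side is analytic in $\delta=\eps^2/12$, and we call it $\alpha_\delta$. The orbits on $N_\eps$ are tangent to the kernel of $\omega|_{N_\eps}=-\eps\,\D\alpha_\delta$, and the construction commutes with orientation-preserving isometries. This proves Proposition~\ref{prop:normal}.

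\bigskip\noindent
\textbf{\underline{Step (ii).}} From now on $a<b<c$. In elliptic coordinates $a\le v\le b\le u\le c$, the metric is \cite[Section~3.5]{Klingenberg}
\[
g=(u-v)\Big(\frac{u\,\D u^2}{4P(u)}-\frac{v\,\D v^2}{4P(v)}\Big)\,,\qquad P(t)=(t-a)(t-b)(c-t)\,.
\]
The functions
\[
x=\sgn(\xi_3)\int_u^c\sqrt{\frac{t}{4P(t)}}\,\D t\,,\qquad y=\sgn(\xi_1)\int_a^v\sqrt{\frac{-t}{4P(t)}}\,\D t
\]
map the half $S^+=S\cap\{\xi_2\ge0\}$ onto a rectangle $[-A,A]\times[-B,B]$, and
\[
g=(u-v)\,|\D w|^2\,,\qquad w=x+\I y\,.
\]
The boundary of the rectangle is the middle ellipse $\{\xi_2=0\}$, and the corners are the umbilics.

Map the rectangle conformally onto the upper half-plane and extend the map to $S$ by reflection. This gives a uniformizing coordinate $z$, for a choice of orientation that does not affect $k$. By repeated reflection, $z(w)$ is an elliptic function. Its critical points are simple and form the set
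\[
\Lambda=\{(2j+1)A+\I(2l+1)B: j,l\in\Z\}\,,
\]
and it is even about each of them. Hence $\Sch(w)=\{z,w\}$ is meromorphic, its poles are exactly the points $w_*\in\Lambda$, and
\begin{equation}\label{eq:pole}
\Sch(w)=-\frac{3}{2(w-w_*)^2}+\mathcal O(1)\,.
\end{equation}
By the symmetry of the rectangle, $\overline{\Sch(w)}=\Sch(\bar w)$. In the coordinate $w$ we have $Q=q\,\D w^2$ with
\begin{equation}\label{eq:q}
q=\phi_{ww}-\tfrac12\phi_w^2-\Sch(w)\,,\qquad\phi=\log(u-v)\,.
\end{equation}
Since $Q$ is analytic on $S$ and the corners are critical points of $z(w)$, the function $q$ is analytic in $(x,y)$ near each corner and vanishes there.

Let $x(\tau)$ and $y(\tau)$, $\tau\in\R$, be the solutions of
\begin{equation}\label{eq:ode}
x'=\sqrt{u-b}\,,\qquad y'=\sqrt{b-v}\,,\qquad x(0)=y(0)=0\,,
\end{equation}
and let $u(\tau)$, $v(\tau)$ be the corresponding values of $u$, $v$. Appendix~\ref{app:SC} provides constants $\rho,C,D>0$ such that
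\begin{equation}\label{eq:asym}
u(\tau)-b\sim C\E^{-|\tau|/\rho}\,,\qquad b-v(\tau)\sim C\E^{-(|\tau|+D)/\rho}\qquad(\tau\to\pm\infty)\,.
\end{equation}
The function $s=\int_{-A}^x\sqrt{u-b}\,\D x+\int_{-B}^y\sqrt{b-v}\,\D y$ has gradient of length one. Its gradient lines
\[
\gamma_\sigma(\tau)=\big(x(\tau),y(\tau+\sigma)\big)\,,\qquad\sigma\in\R\,,
\]
are therefore geodesics, with arclength $\D s=(u-v)\,\D\tau$. They all have the same length $L$ and run from the umbilic $O_-=(-A,-B)$ to its antipode $O_+=(A,B)$.

Let $\theta_\pm\in(0,\pi)$ be the angle on $S$ at $O_\pm$ between the arc $\gamma_\sigma$ and the side $\{v=b\}$. Angles on $S$ at an umbilic are twice the angles in the rectangle. Taking the limits of $y'/x'$ by means of \eqref{eq:asym}, we find
\begin{equation}\label{eq:angles}
\tan\frac{\theta_-}2=\E^{(\sigma-D)/2\rho}\,,\qquad\tan\frac{\theta_+}2=\E^{-(\sigma+D)/2\rho}\,.
\end{equation}
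Beyond $O_+$, the geodesic enters $\{\xi_2<0\}$ at the angle $\pi-\theta_+$ with the same side. By \eqref{eq:angles}, it continues as the antipodal image of $\gamma_{\sigma+2D}$.

Let $e_\sigma(s)\in T^1S$, $s\in\R$, be the orbit of the geodesic flow that starts at $O_-$ along $\gamma_\sigma$. On $[nL,(n+1)L]$ it projects to $(-1)^n\gamma_{\sigma+2nD}$. The initial angles $\theta_-=0$ and $\theta_-=\pi$ give the two orientations $\ell_-$ and $\ell_+$ of the middle ellipse. Over the time $2L$, the quantity $\tan(\theta_-/2)$ is multiplied by $\E^{2D/\rho}>1$. So $\ell_\pm$ are hyperbolic, and the orbits $e_\sigma$ form a surface in $W^u(\ell_-)\cap W^s(\ell_+)$. The field $Z=\partial_\sigma e_\sigma$ does not vanish and decays exponentially as $s\to\pm\infty$. It is vertical at $s=0$, so $\alpha(Z)=0$.

Define
\[
m(\sigma)=\int_0^Lk(e_\sigma(s))\,\D s\,.
\]
This is an analytic function of the initial vector on the whole circle $T^1_{O_-}S$. Its values at $\theta_-=0$ and $\theta_-=\pi$ are the integrals of $k$ over the two halves of the middle ellipse. They are equal to the same number $m_\infty$, since $k$ is even and invariant under the antipodal map. By \eqref{eq:angles}, $m$ extends holomorphically to two half-planes $\{|\Re\sigma|>\mathrm{const}\}$, on which
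\begin{equation}\label{eq:mtail}
m(\sigma)=m_\infty+\mathcal O\big(\E^{-|\Re\sigma|/2\rho}\big)\,.
\end{equation}
The \emph{Melnikov potential}
\begin{equation}\label{eq:M}
M(\sigma)=\sum_{n\in\Z}\big(m(\sigma+2nD)-m_\infty\big)
\end{equation}
is thus real-analytic and $2D$-periodic, and $M'(\sigma)=\int_\R\D k(Z)\,\D s$. In Step~(iii) we prove the following.

\begin{prop}\label{prop:nonconst}
For all $0<a<b<c$, the function $M$ is not constant.
\end{prop}

We now deduce Theorem~\ref{thm:1}. Being the derivative of a non-constant periodic function, $M'$ takes both signs. By Lemma~\ref{lem:melnikov}, the manifolds $W^u(\ell_-^\delta)$ and $W^s(\ell_+^\delta)$ of the perturbed orbits cross topologically for all small $\delta>0$.

The rotation by $\pi$ about the $\xi_3$-axis acts freely on $T^1S$, preserves $\alpha_\delta$, and exchanges $\ell_-^\delta$ and $\ell_+^\delta$. In the quotient, the crossing is homoclinic. Topological entropy is preserved by finite coverings, so Theorem~\ref{thm:BWK} gives a transverse homoclinic orbit of the Reeb flow on $T^1S$. With Proposition~\ref{prop:normal} this proves (a), and (b) follows from Lemma~\ref{lem:moser}.

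By (b), an analytic first integral $F$ satisfies $\D F\wedge\D H=0$ on $\{0<E<\eps_0\}$, and therefore on the connected manifold $(S\times S)\setminus\Delta$. Conversely, suppose that $a=b$ or $b=c$, and let $f$ be a Hamiltonian on $(S,\mu)$ generating the rotations about the axis of symmetry. Then $f(p_1)-f(p_2)$ is an analytic first integral. It is not constant on the connected levels $N_\eps$, since exchanging the vortices reverses its sign. So it is independent of $H$.

\bigskip\noindent
\textbf{\underline{Step (iii).}} It remains to prove Proposition~\ref{prop:nonconst}. We regard $x,u$ as functions of a variable $\tau_1$ and $y,v$ as functions of a variable $\tau_2$, and put
\[
w=x+\I y\,,\quad\tilde w=x-\I y\,,\quad w'=x'+\I y'\,,\quad\tilde w'=x'-\I y'\,.
\]
Then $w'\tilde w'=u-v$ by \eqref{eq:ode}, and
\begin{equation}\label{eq:W}
m(\sigma)=\int_\R W(\tau,\tau+\sigma)\,\D\tau\,,\qquad W(\tau_1,\tau_2)=\frac12\Big(q\,\frac{w'}{\tilde w'}+\tilde q\,\frac{\tilde w'}{w'}\Big)\,,
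\end{equation}
where $\tilde q$ is the analytic continuation of $\bar q$. By \eqref{eq:q},
\begin{equation}\label{eq:split}
W=W_0-\frac12\Big(\Sch(w)\,\frac{w'}{\tilde w'}+\Sch(\tilde w)\,\frac{\tilde w'}{w'}\Big)\,.
\end{equation}
Here $W_0$ is built from derivatives of $\log(u-v)$ with respect to $x$ and $y$. It is holomorphic wherever $x,y$ are holomorphic, $x'y'\ne0$ and $u\ne v$. This is all we need to know about it.

Appendix~\ref{app:SC} gives $h_1,h_2>0$ with $h_1+h_2=\pi\rho$ and continues $x,u$ and $y,v$, respectively, to the closed strips
\[
\Sigma_1=\{-h_1\le\Im\tau_1\le0\}\,,\qquad\Sigma_2=\{0\le\Im\tau_2\le h_2\}\,.
\]
They are holomorphic, with $x'y'\neq0$, except at four \emph{exceptional points}:
\[
\tau_1=-\I h_1\quad(u=\infty)\,,\qquad\tau_1=\pm D-\I h_1\quad(u=0)\,,\qquad\tau_2=\I h_2\quad(v=0)\,.
\]
We use the notation $T$, $X$, $A_0$, $t_j$, $\nu_j$, $A_j$, $B_j$ of that appendix. The next lemma locates the possible poles of $W$.

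\begin{lem}\label{lem:poles}
Let $(\tau_1,\tau_2)\in\Sigma_1\times\Sigma_2$ with $\tau_1\ne-\I h_1$.
\begin{itemize}
\item[(a)] If $A_1\neq A_2$, then neither $\Re w$ nor $\Re\tilde w$ is an odd multiple of $A$. In particular, $w,\tilde w\notin\Lambda$.
\item[(b)] If $\tau_2\ne\I h_2$ and $\tau_2-\tau_1\ne\pm D+\I\pi\rho$, then $u\ne v$ and $w,\tilde w\notin\Lambda$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cont},
\begin{equation}\label{eq:wpm}
x\pm\I y=\big[\nu_1(A-A_1)\mp A_2\big]+\I\big[-B_1\pm\nu_2(B-B_2)\big]
\end{equation}
with $0<A_1\le A$ and $0\le A_2<A$. The real part is an odd multiple of $A$ only if $\mp1=\nu_1$ and $A_1=A_2$. This proves (a).

For (b), let $\tau_2\neq\I h_2$, so that $A_2<A_0$. Note first that $t_1=t_2$ is possible only if $T(t_1)$ lies on the open ray $(D,\infty)-\I h_1$. In that case $t_2$ is not real, $X(t_2)$ is an interior point of the image of $X$, and hence $B_2<B$.

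Suppose that $x\pm\I y\in\Lambda$. Then $\mp1=\nu_1$ and $A_1=A_2<A_0$, which implies $0\le B_1\le B$. The imaginary part of \eqref{eq:wpm} gives $B_1-\nu_1\nu_2B_2\in2B\Z$. Since $0<B_2\le B$, we get $B_1=B_2$, and either $\nu_1=\nu_2$ or $B_2=B$. Thus $t_1=t_2$, and by the previous paragraph $\nu_1=\nu_2$.

Suppose instead that $u=v$. Then again $t_1=t_2$, and since this point is not real, $\nu_1=\nu_2$.

In both cases \eqref{eq:tj} yields $\tau_2-\tau_1=-\nu_1D+\I\pi\rho$.
\end{proof}

\begin{lem}\label{lem:strip}
Let $\sigma$ range over a sufficiently small neighborhood of a point of $\{0\le\Im\sigma\le\pi\rho\}$ other than $\pm D+\I\pi\rho$. For bounded $\Im\tau$ and large $|\Re\tau|$, the function $W(\tau,\tau+\sigma)$ is holomorphic and $\mathcal O(\E^{-|\Re\tau|/2\rho})$, uniformly in $\sigma$. Moreover, $m$ and $M$ extend holomorphically to $\{0\le\Im\sigma<\pi\rho\}$.
\end{lem}

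\begin{proof}
By Lemma~\ref{lem:cont}(c), as $\Re\tau\to\pm\infty$, the point $(x(\tau),y(\tau+\sigma))\in\C^2$ tends to the corner $O_\pm$ at the rate $\E^{-|\Re\tau|/2\rho}$, and
\[
(y'/x')^2\longrightarrow\E^{(\mp\sigma-D)/\rho}\ne-1\,.
\]
So $w'/\tilde w'$ and its inverse remain bounded. The functions $q$ and $\tilde q$ are holomorphic in $(x,y)$ near the corner and vanish at it. The estimate now follows from \eqref{eq:W}.

For $0\le\Im\sigma<\pi\rho$, integrate over a line $\Im\tau=-h$ with $0\le h<h_1$ and $0\le\Im\sigma-h<h_2$. By \eqref{eq:split} and Lemma~\ref{lem:poles}(b), the integrand is holomorphic near this line. By Cauchy's theorem the integral does not depend on $h$, and it continues $m$. The statement for $M$ follows from \eqref{eq:mtail}.
\end{proof}

We now approach the upper edge of the strip. By Lemma~\ref{lem:SC}, there is a unique $t_*\in(-\infty,0)$ with
\[
X(t_*)=A_0+3\I B\,,
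\]
and $T(t_*)=d-\I h_1$ for some $0<d<D$.

\begin{lem}\label{lem:blowup}
Let $\sigma_0\in\R$ and $\sigma_\eta=\sigma_0+\I(\pi\rho-\eta)$. As $\eta\downarrow0$, the following holds.
\begin{itemize}
\item[(a)] If $|\sigma_0|>D$, then $m(\sigma_\eta)$ is bounded.
\item[(b)] If $\sigma_0=-d$, then $|m(\sigma_\eta)|\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
In both cases $\sigma_0\notin\{0,\pm D\}$. Consider the line $\Im\tau=-h_1$. For $\eta=0$, Lemmas~\ref{lem:poles}(b) and~\ref{lem:strip} show that $W(\tau,\tau+\sigma_\eta)$ is holomorphic and exponentially decaying along it, except at four distinct points. These are the three exceptional points of $\Sigma_1$ and the point
\[
\tau_0=-\sigma_0-\I h_1\,,
\]
at which $\tau_2=\I h_2$.

\emph{The exceptional points of $\Sigma_1$.} At each of them, $\tau_2$ is not exceptional. So $y$ and $v$ are holomorphic nearby, $v$ is finite and non-zero, and $|\Im y|=A_2<A_0$. As $\tau$ approaches such a point within $\Sigma_1$, the function $u$ tends to $0$ or $\infty$. Also $\liminf A_1\ge A_0$, that is, $\limsup|\Re x|\le A-A_0$. Hence $u\ne v$ and $|\Re w|,|\Re\tilde w|<A$ on a small punctured upper half-disc about the point, for all small $\eta\ge0$. The integrand is holomorphic there.

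For small $\eta>0$ we can therefore compute $m(\sigma_\eta)$ along the line $\Im\tau=-h_1$, indented by three fixed semicircles above these points. Outside any fixed neighborhood of $\tau_0$, this contour contributes $\mathcal O(1)$ as $\eta\downarrow0$.

\emph{The point $\tau_0$.} Let $U$ be a small closed lower half-disc centered at $\tau_0$. The functions $x$ and $u$ are holomorphic near $U$. For $\tau\in U$ and $\eta>0$, the point $\tau+\sigma_\eta$ lies in the interior of $\Sigma_2$. Since $u(\tau_0)\ne0=v(\I h_2)$, we have $u\neq v$ on $U$, so $W_0$ is holomorphic there. We move the contour from the diameter of $U$ to its semicircle.

In case (a), $T(t_1)$ lies on the ray $(D,\infty)-\I h_1$ when $\tau_1=\tau_0$. So $t_1$ is also a non-zero value of $t_2$, and Lemma~\ref{lem:cont}(b) gives $A_1<A_0$. On the other hand, $A_2=A_0$ at $\tau_2=\I h_2$. By Lemma~\ref{lem:poles}(a) and continuity, $w,\tilde w\notin\Lambda$ on $U$, provided that $U$ and $\eta$ are small. No pole is crossed, and the semicircle contributes $\mathcal O(1)$. This proves (a).

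In case (b), $\tau_0=T(t_*)$. At $(\tau_0,\I h_2)$, formula \eqref{eq:wpm} gives
\[
\tilde w=A-3\I B=:w_*\in\Lambda\,,\qquad w=A-2A_0-3\I B\notin\Lambda\,.
\]
At the same point $y'=\sqrt b$ and $x'=\I\beta$, where $\beta=\sqrt{b-t_*}>\sqrt b$. Put
\[
\varphi_\eta(\tau)=x(\tau)-\I y(\tau+\sigma_\eta)-w_*\,.
\]
Since $y'$ is continuous on $\Sigma_2$, the derivative $\varphi_\eta'=\tilde w'$ is uniformly close to $\I(\beta-\sqrt b)\neq0$ when $U$ and $\eta$ are small. So $\varphi_\eta$ is injective on the convex set $U$. Moreover,
\[
\varphi_\eta(\tau)=\I(\beta-\sqrt b)(\tau-\tau_0)-\sqrt b\,\eta+o\big(|\tau-\tau_0|+\eta\big)\,.
\]
By Rouch\'e's theorem, $\varphi_\eta$ has a zero
\[
\tau_\eta=\tau_0-\I\,\frac{\sqrt b}{\beta-\sqrt b}\,\eta+o(\eta)
\]
in the interior of $U$. It is simple, and it is the only zero in $U$. Thus the semicircle again contributes $\mathcal O(1)$, but the contour crosses exactly one pole. By \eqref{eq:pole} and \eqref{eq:split}, the residue there is
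\[
\operatorname*{Res}_{\tau=\tau_\eta}\ \frac34\,\frac{\varphi_\eta'}{\varphi_\eta^2\,w'}=-\frac34\,\frac{x''+\I y''}{(w')^2\,\tilde w'}\bigg|_{(\tau_\eta,\,\tau_\eta+\sigma_\eta)}\,.
\]
As $\eta\downarrow0$, the quantities $w'$ and $\tilde w'$ tend to $\I(\beta\pm\sqrt b)\ne0$, and $x''$ stays bounded. Finally, $v\to0$, and $v'=1/T'(v)$ up to reflection. Hence
\[
|y''|=\frac{|v'|}{2|b-v|^{1/2}}=\bigg|\frac{P(v)}{v}\bigg|^{1/2}\longrightarrow\infty\,.
\]
This proves (b).
\end{proof}

Take $\sigma_\eta=-d+\I(\pi\rho-\eta)$ in \eqref{eq:M}. For $n\ne0$ we have $|-d+2nD|>D$. By Lemma~\ref{lem:blowup}(a) and \eqref{eq:mtail}, the sum of the terms with $n\ne0$ is bounded as $\eta\downarrow0$. By Lemma~\ref{lem:blowup}(b), the term with $n=0$ is unbounded. So the continuation of $M$ is unbounded, and $M$ is not constant on $\R$. This proves Proposition~\ref{prop:nonconst} and Theorem~\ref{thm:1}. \qed

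\subsection{Proof of Theorem \ref{thm:2}}
Multiplying both strengths by a constant only rescales time, so we take $\Gamma_1=1$. Fix $0<\eps<\eps_0$. Near the compact regular level $N_\eps$, the pair $(\omega_\Gamma,H_\Gamma)$ depends analytically on $\Gamma_2$. Let $\Gamma_2$ be close to $-1$ and the energy close to $\frac1{2\pi}\log\eps$. The corresponding level of $H_\Gamma$ then has a component diffeomorphic to $N_\eps$, on which the flow is $C^1$-close to that of Theorem~\ref{thm:1}.

Hyperbolic periodic orbits and their transverse homoclinic orbits persist under such perturbations. By Lemma~\ref{lem:moser}, an analytic first integral $F$ is constant on each of these components. For fixed $\Gamma_2$ they fill an open set, and so $\D F\wedge\D H_\Gamma\equiv0$. \qed

\subsection{Proof of Theorem \ref{thm:3}}
By Gray's stability theorem \cite{Geiges}, a diffeomorphism close to the identity pulls $\alpha_\delta$ back to $f_\delta\alpha$, with $f_\delta\to1$ in $C^\infty$ as $\delta\to0$. The Reeb flow of $f_\delta\alpha$ is the flow of the homogeneous Hamiltonian $|\cdot|_g/f_\delta$ on its unit level. We can therefore use the isoenergetic KAM theorem \cite{AKN}. It states that, in a compact family of Liouville tori along which the frequency ratio has non-zero derivative, the complement of the perturbed invariant tori has measure tending to zero with the perturbation.

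Up to a null set, $T^1S$ is filled by Liouville tori, labeled by Jacobi's constant $I\in(a,b)\cup(b,c)$. On these tori, $(x')^2=u-I$ and $(y')^2=I-v$. Let $\varpi_0(I)$, $\varpi_1(I)$, $\varpi_2(I)$ be the integrals of the absolute value of
\[
\sqrt{\frac{t}{4P(t)(t-I)}}
\]
over $(-\infty,0)$, $(\max(b,I),c)$ and $(a,\min(b,I))$, respectively. Then $2\varpi_1$ and $2\varpi_2$ are the periods of $u$ and $v$ in the time $\tau$. So the frequency ratio is $\varpi_1/\varpi_2$, up to a fixed rational change of basis.

The square root is holomorphic in the upper half-plane and decays like $|t|^{-3/2}$. The real part of Cauchy's theorem gives $\varpi_1=\varpi_2+\varpi_0$. As $I\to b$, we have $\varpi_2\to\infty$, while $\varpi_0$ stays bounded. Thus $\varpi_1/\varpi_2$ is larger than $1$ and tends to $1$. It is a non-constant analytic function on each of the two intervals, so its critical points are isolated. The compact families to which the KAM theorem applies therefore exhaust $T^1S$ up to a null set.

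Finally, the normalized Liouville measure on $N_\eps$, viewed on $T^1S$, has a density converging uniformly to that of the geodesic flow, by Step~(i). The theorem follows. \qed

\section{Concluding remarks and outlook}\label{sec:outlook}
We have shown that Jacobi's integral has no analytic counterpart for vortex pairs of positive size on any triaxial ellipsoid. Among ellipsoids, the vortex pair is integrable only in the presence of a rotational symmetry. The following questions are not settled here.
\begin{itemize}
\item[(i)] Is the same true for every analytic metric on the sphere? This is the general question of \cite{KB} in genus zero. By Proposition~\ref{prop:normal}, Theorem~\ref{thm:BWK}(b) and Lemma~\ref{lem:moser}, only metrics whose geodesic flow has zero topological entropy need to be considered.
\item[(ii)] Does Theorem~\ref{thm:2} hold for all ratios of the strengths? Two equal vortices rotate rapidly about each other near $\Delta$, so one expects an exponentially small splitting, which our method does not detect.
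\item[(iii)] Which energy levels away from $\Delta$ contain horseshoes? We obtain no explicit value for $\eps_0$.
\end{itemize}

\appendix
\section{Two Schwarz--Christoffel maps}\label{app:SC}
On the upper half-plane, define
\[
T(t)=\int_t^c\frac{\sqrt\zeta\;\D\zeta}{2(\zeta-b)\sqrt{(\zeta-a)(c-\zeta)}}\,,\qquad X(t)=\int_b^t\sqrt{\frac{\zeta}{4P(\zeta)}}\,\D\zeta\,,
\]
with integrands that are positive on $(b,c)$. The residue of the first integrand at $b$ is
\[
\rho=\frac{\sqrt b}{2\sqrt{(b-a)(c-b)}}\,.
\]

\begin{lem}\label{lem:SC}
There are $D,h_1,h_2>0$ with $h_1+h_2=\pi\rho$, and $A_0\in(0,A)$, such that:
\begin{itemize}
\item[(a)] $T$ maps the upper half-plane conformally onto the interior of
\[
\{\Re\tau\ge0,\ -h_1\le\Im\tau\le0\}\cup\{\Re\tau\ge D,\ -\pi\rho\le\Im\tau\le-h_1\}\,,
\]
with $T(c)=0$, $T(\infty)=-\I h_1$, $T(0)=D-\I h_1$ and $T(a)=D-\I\pi\rho$.
\item[(b)] $X$ maps the upper half-plane conformally onto the interior of
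\[
\big([0,A]\times[0,B]\big)\cup\big([A_0,A]\times[B,\infty)\big)\,,
\]
with $X(b)=0$, $X(c)=A$, $X(a)=\I B$ and $X(0)=A_0+\I B$.
\end{itemize}
Both maps extend homeomorphically to the boundary, with $T(b)=\infty$ and $X(\infty)=\infty$.
\end{lem}

\begin{proof}
We follow the arguments of the integrands along the real axis.

The map $T$ sends $(b,c]$ onto $[0,\infty)$, and $[c,\infty]$ onto a downward segment of some length $h_1$. Passing above $b$ from right to left adds $-\I\pi\rho$ to $T$. As $t$ decreases further, $T$ moves left from $+\infty-\I\pi\rho$ on $(a,b)$, up by some $h_2>0$ on $(0,a)$, and left by some $D>0$ on $(-\infty,0)$. The integrand is $\mathcal O(|\zeta|^{-3/2})$ at infinity, so the boundary curve closes up. This gives $h_1+h_2=\pi\rho$ and the listed values.

The map $X$ sends $[b,c]$ onto $[0,A]$, and $[c,\infty)$ onto the upward ray from $A$. As $t$ decreases from $b$, it moves up to $\I B$ on $(a,b)$, right by some $A_0>0$ on $(0,a)$, and up on $(-\infty,0)$. At infinity, $X(t)=\frac\I2\log t+\mathrm{const}+o(1)$. Hence $A-A_0=\pi/2$.

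Both boundary curves are simple, and the claim follows from the argument principle.
\end{proof}

For $\tau_j\in\Sigma_j$, let $\nu_j=\pm1$ be the sign of $\Re\tau_j$, with either choice allowed if $\Re\tau_j=0$. Define points $t_1,t_2$ of the closed upper half-plane by
\begin{equation}\label{eq:tj}
T(t_1)=|\Re\tau_1|+\I\Im\tau_1\,,\qquad T(t_2)=|\Re\tau_2|+\I\Im\tau_2+D-\I\pi\rho\,.
\end{equation}
Thus $T(t_1)$ and $T(t_2)$ range over the first and the second half-strip in Lemma~\ref{lem:SC}(a), and $t_1=\infty$ only for $\tau_1=-\I h_1$. Excluding this point, write $X(t_j)=A_j+\I B_j$ with $A_j,B_j$ real.

\begin{lem}\label{lem:cont}
The solutions of \eqref{eq:ode} have the following properties.
\begin{itemize}
\item[(a)] The functions $x,u$ extend continuously to $\Sigma_1\setminus\{-\I h_1\}$, and $y,v$ extend continuously to $\Sigma_2$. The extensions are holomorphic near every non-exceptional point, and $x',y'$ are continuous and non-zero. We have $u=t_1$ if $\nu_1=1$ and $u=\bar t_1$ if $\nu_1=-1$, and likewise $v=t_2$ or $v=\bar t_2$. Moreover,
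\[
x=\nu_1(A-A_1)-\I B_1\,,\qquad\I y=-A_2+\I\nu_2(B-B_2)\,.
\]
\item[(b)] We have $0<A_1\le A$, $B_1\geq0$, $0<B_2\le B$ and $0\le A_2\le A_0$. Equality $A_2=A_0$ holds only for $t_2=0$, that is, for $\tau_2=\I h_2$.
\item[(c)] For large $\pm\Re\tau$, the functions $x\mp A$ and $y\mp B$ are convergent power series in $\E^{\mp\tau/2\rho}$ without constant term. There is $C>0$ such that, as $\Re\tau\to\pm\infty$,
\[
u-b\sim C\E^{\mp\tau/\rho}\,,\qquad b-v\sim C\E^{(\mp\tau-D)/\rho}\,.
\]
\end{itemize}
\end{lem}

\begin{proof}
For real $\tau\ge0$, separation of variables in \eqref{eq:ode} gives
\begin{equation}\label{eq:inverse}
T(u(\tau))=\tau\,,\quad T(v(\tau))=\tau+D-\I\pi\rho\,,\quad x=A-X(u)\,,\quad\I y=\I B-X(v)\,.
\end{equation}
By Lemma~\ref{lem:SC}, these formulas continue the four functions to the right halves of the strips. There \eqref{eq:ode} holds with the principal square roots, continued to the boundary, and $u,v\neq b$. On the imaginary axis, $u,v$ are real and $x,y$ are imaginary. Schwarz reflection gives the extension to the left halves and the formulas in (a).

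The functions are analytic on the real axis. A non-exceptional point of the other boundary line corresponds either to an interior point of the image of $T$, or to a point of its open side $T((-\infty,0))$, across which we reflect again. This proves (a).

By Lemma~\ref{lem:SC}(b), $\Re X$ vanishes only on $[a,b]$, which does not contain $t_1$. Similarly, $\Im X$ vanishes only on $[b,c]$, which does not contain $t_2$. So $A_1>0$ and $B_2>0$. Next, $A_2=\Im y$. On the segment $[0,\I h_2]$ we have $t_2\in[0,a]$, so $A_2\le A_0$, with equality only at $\I h_2$. In the right half of $\Sigma_2$,
\[
\Im y'=\Im\sqrt{b-v}\le0\,,
\]
with strict inequality where $v$ is not real. So $A_2$ does not increase as $\Re\tau_2\geq0$ grows, and it decreases strictly along $\Im\tau_2=h_2$. This gives the bound on $A_2$. The remaining bounds in (b) follow from the shape of the image of $X$.

Finally, near $t=b$, the function $\E^{-T(t)/\rho}$ is holomorphic with a simple zero and positive derivative, and $X(t)$ is $\sqrt{t-b}$ times a holomorphic function. Together with \eqref{eq:inverse}, this proves (c) for $\Re\tau\to+\infty$. The other case follows because $x,y$ are odd and $u,v$ are even.
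\end{proof}

\section{The splitting formula}\label{app:mel}
We include the classical Poincar\'e--Melnikov argument in the form needed for Reeb flows. The notation is that of Step~(ii), and $\ell_\pm^\delta$ are the hyperbolic Reeb orbits of $\alpha_\delta$ that continue $\ell_\pm$.

\begin{lem}\label{lem:melnikov}
If $M'(\sigma)=\int_\R\D k(Z)\,\D s$ takes both signs, then $W^u(\ell_-^\delta)$ and $W^s(\ell_+^\delta)$ cross topologically for all small $\delta\ne0$.
\end{lem}

\begin{proof}
Choose a compact interval $K$ at whose endpoints $M'$ has opposite signs. The arc $\{e_\sigma(0):\sigma\in K\}$ is tangent to $\ker\alpha$. So it lies in an analytic section transverse to the flow, with coordinates $(\sigma,\chi)$ in which the arc is $\{\chi=0\}$. By the stable manifold theorem, $W^u(\ell_-^\delta)$ and $W^s(\ell_+^\delta)$ contain graphs $\chi=\chi^u_\delta(\sigma)$ and $\chi=\chi^s_\delta(\sigma)$ over $K$. These are analytic in $\sigma$, smooth in $\delta$, and zero for $\delta=0$.

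Let $R_\delta=R+\delta R_1+\mathcal O(\delta^2)$ be the Reeb field. Differentiate the identity $\D\alpha_\delta(R_\delta,\cdot)=0$ at $\delta=0$. Since $\alpha(R)=1$ and $\alpha(Z)=0$, we get
\[
\D\alpha(R_1,Z)=-\D(k\alpha)(R,Z)=\D k(Z)\,.
\]
Let $Y^u(s)$ and $Y^s(s)$ be the derivatives at $\delta=0$ of the Reeb orbits starting at $(\sigma,\chi^u_\delta(\sigma))$ and $(\sigma,\chi^s_\delta(\sigma))$. Both solve the linearized equation along $e_\sigma$ with inhomogeneity $R_1$, while $Z$ solves the homogeneous one. The flow preserves $\D\alpha$, so for $Y=Y^u$ and $Y=Y^s$,
\[
\frac{\D}{\D s}\,\D\alpha(Y,Z)=\D\alpha(R_1,Z)=\D k(Z)\,.
\]
The perturbed orbits are asymptotic to $\ell_-^\delta$ in the past and to $\ell_+^\delta$ in the future, respectively. Hence $Y^u$ grows at most linearly as $s\to-\infty$, and $Y^s$ at most linearly as $s\to+\infty$. Since $Z$ decays exponentially, integration gives
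\[
\D\alpha\big(Y^u(0)-Y^s(0),Z(0)\big)=M'(\sigma)\,,
\]
that is,
\[
\chi^u_\delta(\sigma)-\chi^s_\delta(\sigma)=\frac{\delta\,M'(\sigma)}{\D\alpha(\partial_\chi,\partial_\sigma)}+\mathcal O(\delta^2)\,.
\]
The denominator does not vanish, because the section is transverse to $R$. For small $\delta\neq0$, the left side is therefore an analytic function with opposite signs at the endpoints of $K$. It changes sign at an isolated zero.
\end{proof}

\end{document}
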